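\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Hom{\mathsf{Hom}}
\def\ff{\mathfrak{f}}
\def\qq{\mathfrak{q}}
\def\llp{(\!(}
\def\rrp{)\!)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}

\title{Homology of the pronilpotent completion and free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-cyclic free group $F$, the group $H_2(\widehat F)$ has a free abelian direct summand of the largest possible rank $|\widehat F|$. This disproves two conjectures of Basok, Ivanov and Mikhailov.
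\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\gamma_nG$ be the terms of the lower central series of a group $G$, and let $\widehat G=\varprojlim G/\gamma_nG$ be its \emph{pronilpotent completion}. All groups are regarded as discrete, and homology has integral coefficients unless others are shown. Basok, Ivanov and Mikhailov \cite{BIM} proved that, for a non-cyclic free group $F$, the group $H_2(\widehat F)$ is not cotorsion, that is, $\mathsf{Ext}(\QQ,H_2(\widehat F))\ne0$. They conjectured that it nevertheless shares with cotorsion groups the property $\Hom(H_2(\widehat F),\ZZ)=0$. We show that this property fails as strongly as it can.

\medskip\noindent{\bf Theorem A.} \emph{Let $F$ be a non-cyclic free group of any rank. Then $H_2(\widehat F)$ has a free abelian direct summand of rank $|\widehat F|$.}
\medskip

For countable $F$ this rank is $2^{\aleph_0}$. Since $|H_2(\widehat F)|\le|\widehat F|$, the rank cannot be increased, and we get a complete list of the quotients:
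\begin{equation}
\text{an abelian group $A$ is a quotient of $H_2(\widehat F)$}\iff |A|\le|\widehat F|.
\end{equation}
A group that maps onto $\ZZ$ is not cotorsion, so the case $A=\ZZ$ already implies the main theorem of \cite{BIM}.

The phenomenon is not confined to free groups.

\medskip\noindent{\bf Theorem B.} \emph{Suppose that $G$ has a finite presentation with $m$ generators and at most $m-2$ relators. Then $H_2(\widehat G)$ has a free abelian direct summand of rank $2^{\aleph_0}$.}
\medskip

We now describe how these results relate to earlier work.

\subsection{Group theory}
Bousfield \cite{Bou} showed that $H_2(\widehat F)$ is uncountable. Ivanov and Mikhailov \cite{IMQ} showed that $H_2(\widehat F,\ZZ/p)$ is uncountable for every prime $p$, so that $H_2(\widehat F)$ is not divisible. These results, and the theorem of \cite{BIM}, are obtained by mapping $\widehat F$ to a metabelian group.

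A residually nilpotent group $G$ is \emph{parafree} if some homomorphism from a free group to $G$ induces isomorphisms on all the quotients by $\gamma_n$. Conjecture~1 of \cite{BIM} is the equality $\Hom(H_2(\widehat F),\ZZ)=0$. Conjecture~2 of \cite{BIM} says that a residually nilpotent group $G$ is parafree exactly when $H_1(G)$ is free abelian and $\Hom(H_2(G),\ZZ)=0$. The group $\widehat F$ is parafree when $F$ has finite rank, so Theorem A refutes both conjectures. The second one also fails for countable groups.

\begin{remark}\label{rem:parafree}
There is a countable parafree group $H$ with $H_1(H)=\ZZ^2$ such that $H_2(H)$ has a free abelian direct summand of infinite rank.
\end{remark}

We do not determine the complementary summand in Theorem A. In particular, we do not know whether $H_2(\widehat F)$ itself is free abelian. The questions whether $\mathrm{cd}(\widehat F)=2$ and whether $H_3(\widehat F)=0$ (see \cite{BIM,IoM,Koc}) also remain open. Conjecture~1 would have given $\mathrm{cd}(\widehat F)>2$, and Theorem A closes this route.

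\subsection{Bousfield--Kan theory}
Let $F$ have finite rank. The Bousfield--Kan completions of $K(F,1)$ with respect to $\ZZ$, $\QQ$ and $\ZZ/p$ are the classifying spaces of $\widehat F$, of the rational completion $\widehat F_\QQ$, and of the pro-$p$ completion $\widehat F_p$ \cite{BK}. Solving a problem of Bousfield, Ivanov and Mikhailov \cite{IMp,IMQ} proved that $H_2(\widehat F_p,\ZZ/p)$ and $H_2(\widehat F_\QQ,\QQ)$ are uncountable. Our classes survive in these completions, with any coefficients.

\medskip\noindent{\bf Theorem C.} \emph{Let $F$ be a non-cyclic free group of finite rank and $p$ a prime. Then $H_2(\widehat F_\QQ)$ and $H_2(\widehat F_p)$ have free abelian direct summands of rank $2^{\aleph_0}$.}
\medskip

Thus $H_2(\widehat F_\QQ,\ZZ/\ell)$ and $H_2(\widehat F_p,\ZZ/\ell)$ are uncountable for every prime $\ell$, although $\widehat F_\QQ$ is uniquely divisible and $\widehat F_p$ is uniquely $\ell$-divisible for $\ell\neq p$.

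\subsection{Lie algebras}
The non-cotorsion theorem of \cite{BIM} holds both for groups and for Lie algebras over $\ZZ$. Theorem A separates the two settings, because for Lie algebras the conjecture is true.

\medskip\noindent{\bf Lie analog of Conjecture 1.} \emph{If $\ff$ is a free Lie algebra of finite rank over $\ZZ$, then $\Hom(H_2(\widehat\ff),\ZZ)=0$.}

\subsection{Structure of the paper}
Section 2 contains the main idea. A derivation from an ordered group into its rational Malcev--Neumann series can be rounded to a derivation with integer coefficients. Pairing two such derivations, for opposite orders, gives an integral $2$-cocycle. This reduces Theorem A to finding many elements that are transcendental in a suitable sense. Section 3 shows that transcendence can be certified in nilpotent quotients, and Section 4 produces the required elements by counting. Theorems A and C are proved in Section 5 and Theorem B in Section 6. Section 7 treats Lie algebras, and Section 8 proves Remark \ref{rem:parafree}.

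Several ingredients come from earlier work. The rounding is modelled on the classical description of $H^1(\Gamma,\ZZ\Gamma)$ by almost invariant functions (see \cite{DD}). Our notion of transcendence is a variant of $L^2$-independence \cite{AJ}. The specialization in Section 3 goes back to Eizenbud and Lichtman \cite{EL}. The cycles we use are essentially those of Ivanov and Mikhailov \cite{IMQ}, and the idea of comparing them with a countable set of rational series is also theirs.

\section{Ordered groups and integral cocycles}

Throughout the paper $[g,h]=ghg^{-1}h^{-1}$. A \emph{derivation} from a group $\Gamma$ to a left $\Gamma$-module is a map $d$ with $d(gh)=d(g)+g\,d(h)$. In this section $\Gamma$ carries a total order invariant under left and right multiplication.

\subsection{Background about Malcev--Neumann series}
We write a function $f:\Gamma\to\QQ$ as a formal sum $\sum f(h)h$. The group acts on functions by $(gf)(h)=f(g^{-1}h)$. For $R=\ZZ$ or $\QQ$, let $R\llp\Gamma\rrp_+$ consist of the $R$-valued functions with well-ordered support. Define $R\llp\Gamma\rrp_-$ in the same way using the opposite order. We need the following facts \cite{Neu}.
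\begin{enumerate}
\item[(N1)] If $A,B\subseteq\Gamma$ are well-ordered, then so is $AB$, and each element of $\Gamma$ has only finitely many expressions $ab$ with $a\in A$, $b\in B$.
\item[(N2)] If $A$ is well-ordered and its elements are $>1$, then $\bigcup_jA^j$ is well-ordered, and each element of $\Gamma$ has only finitely many expressions $a_1\cdots a_j$ with $j\geq0$ and $a_i\in A$.
\end{enumerate}
They imply that $D_\pm:=\QQ\llp\Gamma\rrp_\pm$ are division rings containing $\QQ\Gamma$.

A set that is well-ordered for both orders is finite. Hence there is a $\Gamma$-invariant pairing
\begin{equation}
\ZZ\llp\Gamma\rrp_+\times\ZZ\llp\Gamma\rrp_-\longrightarrow\ZZ,\qquad \langle f,f'\rangle=\sum_{h\in\Gamma}f(h)f'(h).
\end{equation}
For derivations $d:\Gamma\to\ZZ\llp\Gamma\rrp_+$ and $e:\Gamma\to\ZZ\llp\Gamma\rrp_-$, the cup product
\begin{equation}
(d\cup e)(g,h)=\langle d(g),\,g\,e(h)\rangle
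\end{equation}
is a $2$-cocycle. It defines a homomorphism $d\cup e:H_2(\Gamma)\to\ZZ$.

\subsection{Rounding a derivation}

\begin{lemma}\label{lem:round}
For every derivation $d:\Gamma\to D_\pm$ there is a derivation $\bar d:\Gamma\to\ZZ\llp\Gamma\rrp_\pm$ such that $\bar d(g)=d(g)$ whenever $d(g)$ has integer coefficients.
\end{lemma}

\begin{proof}
Define $u:\Gamma\to\QQ$ by $u(h)=-d(h)(h)$. Comparing the coefficients of $h$ in $d(h)=d(g)+g\,d(g^{-1}h)$, we get
\[
d(g)(h)=u(g^{-1}h)-u(h).
\]
In other words, $d(g)=gu-u$. Let $\lfloor u\rfloor:\Gamma\to\ZZ$ be the pointwise integer part of $u$, and put
\[
\bar d(g)=g\lfloor u\rfloor-\lfloor u\rfloor.
\]
This is a derivation into the module of all functions $\Gamma\to\ZZ$. If $s-t\in\ZZ$, then $\lfloor s\rfloor-\lfloor t\rfloor=s-t$. Therefore $\bar d(g)(h)=d(g)(h)$ whenever $d(g)(h)$ is an integer. In particular $\supp\bar d(g)\subseteq\supp d(g)$, so $\bar d(g)\in\ZZ\llp\Gamma\rrp_\pm$.
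\end{proof}

\subsection{Cycles of genus two}
We call a quadruple $q=(x,y,a,b)$ of elements of $\Gamma$ \emph{admissible} if $x,y>1$ and
\begin{equation}\label{eq:surface}
x'y'=xy,\qquad\text{where } x'=axa^{-1},\quad y'=byb^{-1}.
\end{equation}
The differential of the bar complex sends $[g|h]$ to $[h]-[gh]+[g]$. Since $ax=x'a$, $by=y'b$ and $x'y'=xy$, the chain
\begin{equation}\label{eq:cycle}
[a|x]-[x'|a]+[b|y]-[y'|b]+[x'|y']-[x|y]
\end{equation}
is a cycle. We denote its homology class by $c(q)$. The same formula defines a class in the homology of any group in which \eqref{eq:surface} holds, and it is natural with respect to homomorphisms.

\begin{lemma}\label{lem:value}
Let $q=(x,y,a,b)$ be admissible. Suppose that derivations $d:\Gamma\to\ZZ\llp\Gamma\rrp_+$ and $e:\Gamma\to\ZZ\llp\Gamma\rrp_-$ vanish at $x$ and $y$, and that $d(x')=e(x')=1$. Then $(d\cup e)(c(q))=1$.
\end{lemma}

\begin{proof}
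Put $\phi=d\cup e$. Since $e(x)=e(y)=0$, we have $\phi(a,x)=\phi(b,y)=\phi(x,y)=0$. The relation $x'y'=xy$ gives $d(y')=e(y')=-x'^{-1}$. The relations $x'a=ax$ and $y'b=by$ give
\[
(1-x')e(a)=1,\qquad (1-y')e(b)=-x'^{-1}.
\]
For $g>1$ the inverse of $1-g$ in $D_-$ is $-\sum_{n\ge1}g^{-n}$. As $x',y'>1$, we obtain
\begin{align*}
\phi(x',a)&=\Big\langle 1,\ -\sum_{n\ge0}x'^{-n}\Big\rangle=-1,\\
\phi(y',b)&=\Big\langle -x'^{-1},\ \sum_{n\ge0}y'^{-n}x'^{-1}\Big\rangle=-1,\\
\phi(x',y')&=\langle 1,-1\rangle=-1.
\end{align*}
The value of $\phi$ on \eqref{eq:cycle} is therefore $1+1-1=1$.
\end{proof}

\subsection{A splitting criterion}
Let $I$ be the augmentation ideal of $\QQ\Gamma$. Consider the left $D_\pm$-vector spaces
\[
J_\pm=D_\pm\otimes_{\QQ\Gamma}I,
\]
and put $\delta g=1\otimes(g-1)$. Then $\delta$ is a derivation. So every linear functional on $J_\pm$, composed with $\delta$, is a derivation $\Gamma\to D_\pm$.

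\begin{definition}
An element $g\in\Gamma$ is \emph{transcendental over} a subset $S\subseteq\Gamma$ if $\delta g$ lies outside the span of $\delta(S)$ both in $J_+$ and in $J_-$. An admissible quadruple $(x,y,a,b)$ is \emph{transcendental over} $S$ if $x'$ is transcendental over $S\cup\{x,y\}$.
\end{definition}

\begin{theorem}\label{th:criterion}
Let $\lambda$ be an ordinal and let $(q_\alpha)_{\alpha<\lambda}$ be admissible quadruples. Suppose that each $q_\alpha$ is transcendental over the set of all entries of the $q_\beta$ with $\beta<\alpha$. Then the classes $c(q_\alpha)$ form a basis of a free abelian direct summand of $H_2(\Gamma)$.
\end{theorem}

\begin{proof}
Let $S_\alpha$ consist of $x_\alpha$, $y_\alpha$ and the entries of all $q_\beta$ with $\beta<\alpha$. Let $W_\alpha\subseteq J_+$ be the span of $\delta(S_\alpha)$. It contains $\delta g$ for every $g$ in the subgroup generated by $S_\alpha$. Hence
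\[
W_\beta\subsetneq W_\beta\oplus D_+\delta x'_\beta\subseteq W_\alpha\qquad(\beta<\alpha).
\]
By transfinite induction, choose a basis of $J_+$ that contains every $\delta x'_\alpha$ and contains a basis of every $W_\alpha$. The coordinate functional of $\delta x'_\alpha$ gives a derivation $d_\alpha:\Gamma\to D_+$. These derivations have three properties:
\begin{enumerate}
\item $d_\alpha$ vanishes on $S_\alpha$;
\item $d_\alpha(x'_\alpha)=1$;
\item for each $g\in\Gamma$, only finitely many $d_\alpha(g)$ are non-zero.
\end{enumerate}
The rounding of Lemma \ref{lem:round} preserves the values $0$ and $1$, so it preserves (1)--(3). Thus we may assume that each $d_\alpha$ takes values in $\ZZ\llp\Gamma\rrp_+$. In the same way we get derivations $e_\alpha:\Gamma\to\ZZ\llp\Gamma\rrp_-$ satisfying (1)--(3).

A chain involves finitely many group elements. So by (3) the maps $d_\alpha\cup e_\alpha$ are the components of a homomorphism
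\[
\Phi:H_2(\Gamma)\longrightarrow\bigoplus_{\alpha<\lambda}\ZZ\varepsilon_\alpha .
\]
By (1), the component $d_\alpha\cup e_\alpha$ vanishes on $c(q_\beta)$ for $\beta<\alpha$. By Lemma \ref{lem:value}, it equals $1$ on $c(q_\alpha)$. Hence $\Phi(c(q_\beta))-\varepsilon_\beta$ is a finite combination of the $\varepsilon_\alpha$ with $\alpha<\beta$. By induction on $\beta$, the elements $\Phi(c(q_\beta))$ form a basis of the target. Sending them back to the $c(q_\beta)$ splits $\Phi$.
\end{proof}

We shall also use an obvious observation.
\begin{equation}\label{eq:pullback}
\parbox{0.85\textwidth}{If a homomorphism of abelian groups takes a family $(c_\alpha)$ to a basis of a free direct summand, then $(c_\alpha)$ is itself a basis of a free direct summand.}
\end{equation}

\section{Passing to nilpotent quotients}

\subsection{Formulation}\label{sub:setting}
Let $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be a chain of normal subgroups such that
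\[
[\Gamma,\Gamma_n]\subseteq\Gamma_{n+1},\qquad \Gamma_n/\Gamma_{n+1}\text{ is torsion free},\qquad \bigcap_n\Gamma_n=1.
\]
Order each of the abelian groups $\Gamma_n/\Gamma_{n+1}$. Declare $g\in\Gamma_n\smallsetminus\Gamma_{n+1}$ positive if its image in $\Gamma_n/\Gamma_{n+1}$ is positive. This gives two-sided invariant orders on $\Gamma$ and on the groups $Q_n=\Gamma/\Gamma_n$. The projections $\pi_n:\Gamma\to Q_n$ are monotone.

The ring $\QQ Q_n$ is a domain and a directed union of Noetherian rings, so it is an Ore domain (see \cite{Pas}). We write $O_n$ for its division ring of fractions. It embeds in $\QQ\llp Q_n\rrp_\pm$.

\begin{proposition}\label{prop:special}
Suppose that $g\in\Gamma$ is not transcendental over $S\subseteq\Gamma$. Then there are $s_1,\dots,s_k\in S$ with the following property. For every sufficiently large $n$ there are $r,r_1,\dots,r_k\in\QQ Q_n$ with $r\ne0$ such that
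\[
r\,d(g)=r_1d(s_1)+\dots+r_kd(s_k)
\]
for every derivation $d$ from $\Gamma$ to a $\QQ Q_n$-module.
\end{proposition}

Reversing all the orders interchanges the two signs. So in the proof we may work with $D=D_+$.

\subsection{A division subring}
Let $E_n\subseteq D$ be the set of series whose support meets every fibre of $\pi_n$ in a finite set. Then $\QQ\Gamma\subseteq E_n\subseteq E_{n+1}$.

\begin{lemma}\label{lem:E}
Each $E_n$ is a subring of $D$, and summation over fibres is a ring homomorphism $E_n\to\QQ\llp Q_n\rrp_+$. The union $E=\bigcup_nE_n$ is a division ring.
\end{lemma}

\begin{proof}
Let $A,B$ be the supports of two elements of $E_n$. The sets $\pi_n(A)$ and $\pi_n(B)$ are well-ordered, because $\pi_n$ is monotone. By (N1) for $Q_n$ and the finiteness of the fibres, only finitely many pairs $(a,b)\in A\times B$ have a prescribed value of $\pi_n(ab)$. This proves the first sentence.

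Let $0\ne f\in E_m$. Write $f=\mu h(1-\epsilon)$, where $\mu h$ is the least term of $f$. Then $\epsilon\in E_m$, and all elements of $A=\supp\epsilon$ are $>1$. The set $A\cap\Gamma_m$ is finite and does not contain $1$, so $A\cap\Gamma_n=\varnothing$ for some $n\ge m$. Hence $\pi_n(A)$ is a well-ordered set of elements $>1$. By (N2) for $Q_n$ and the finiteness of the fibres, only finitely many finite sequences in $A$ have their product in a given fibre of $\pi_n$. Thus $(1-\epsilon)^{-1}=\sum_j\epsilon^j$ lies in $E_n$, and so does $f^{-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:special}}
Choose $s_1,\dots,s_k\in S$ such that $\delta g$ is a linear combination of the $\delta s_i$ in $D\otimes_{\QQ\Gamma}I$. Extending scalars from one division ring to a larger one does not affect whether a vector lies in the span of given vectors. So $\delta g$ is a linear combination of the $\delta s_i$ already in
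\[
E\otimes_{\QQ\Gamma}I=\varinjlim E_n\otimes_{\QQ\Gamma}I,
\]
and hence in $E_n\otimes_{\QQ\Gamma}I$ for all large $n$. By Lemma \ref{lem:E} the same is true in $\QQ\llp Q_n\rrp_+\otimes_{\QQ\Gamma}I$. Descending once more, it is true in $O_n\otimes_{\QQ\Gamma}I$.

The last module is the Ore localization of $\QQ Q_n\otimes_{\QQ\Gamma}I$. Clearing denominators, we get
\[
r\otimes(g-1)=\sum_ir_i\otimes(s_i-1)\quad\text{in }\QQ Q_n\otimes_{\QQ\Gamma}I
\]
with $r\neq0$. A derivation $d$ to a $\QQ Q_n$-module $M$ induces a module homomorphism $\QQ Q_n\otimes_{\QQ\Gamma}I\to M$ with $1\otimes(h-1)\mapsto d(h)$. Applying it gives the required identity. \qed

\section{Transcendental elements of a free pronilpotent group}

In this section $F$ is free on a set $X$ containing two distinct letters $x,y$, and $F_2\subseteq F$ is the subgroup they generate. Each $\gamma_nF/\gamma_{n+1}F$ has cardinality $\max(|X|,\aleph_0)$, so
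\begin{equation}
|\widehat F|=|X|^{\aleph_0}.
\end{equation}

\subsection{Fox derivatives}
Let $K$ be a field of characteristic zero. Let $T(K)$ be the completion, with respect to degree, of the free associative $K$-algebra on variables $\xi_z$, $z\in X$. The exponentials of Lie series form a group
\[
\Gamma=\widehat F_K\subseteq T(K).
\]
By the theorem of Magnus, $z\mapsto\exp\xi_z$ embeds $\widehat F$ in $\widehat F_\QQ\subseteq\widehat F_K$. This embedding identifies $\bigoplus_n\gamma_nF/\gamma_{n+1}F$ with the Lie ring generated by the $\xi_z$; see \cite[Ch.~5]{MKS}. Each element of $T(K)$ involves at most countably many letters.

Let $\Gamma_n$ consist of the exponentials of Lie series with no terms of degree $<n$. This chain is as in \S\ref{sub:setting}. We order $\Gamma_1/\Gamma_2$ so that all letters are positive.

Let $\qq_n$ be the quotient of the free Lie $K$-algebra on the $\xi_z$ by its terms of degree $\ge n$. Let $U_n(K)$ be the completion of the enveloping algebra of $\qq_n$ with respect to degree. It is a quotient of $T(K)$, and it is a domain by the Poincar\'e--Birkhoff--Witt theorem. The ring $U_2(K)$ is the ring of commutative power series in the $\xi_z$.

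The group $Q_n=\Gamma/\Gamma_n$ is identified with $\exp\qq_n\subseteq U_n(K)$. Distinct group-like elements are linearly independent, so the rational group algebra
\[
A_n(K):=\QQ Q_n
\]
is a subring of $U_n(K)$.

The elements $z-1$ are free topological generators of $T(K)$. Thus each $g\in\Gamma$ has a unique expansion
\begin{equation}\label{eq:fox}
g-1=\sum_{z\in X}\partial_z(g)\,(z-1).
\end{equation}
The \emph{Fox derivatives} $\partial_z:\Gamma\to T(K)$ are continuous derivations, and they map $\widehat F$ to $T(\QQ)$. We use the same symbols for their compositions with the projections to $U_n(K)$.

Fix an algebraically closed field $\Omega$ of countably infinite transcendence degree over $\QQ$. Write $U_n=U_n(\Omega)$ and $A_n=A_n(\Omega)$. Then $|A_n|\le\max(|X|,\aleph_0)$.

\begin{corollary}\label{cor:fox}
Let $g\in\widehat F$ and $S\subseteq\widehat F$, and suppose that $g$ is not transcendental over $S$ in the group $\widehat F_K$. Then there are $n\ge2$, elements $s_1,\dots,s_k\in S$ and $r,r_1,\dots,r_k\in A_n$ with $r\ne0$ such that
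\[
r\,\partial_z(g)=\sum_i r_i\,\partial_z(s_i)\quad\text{in $U_n$, for all }z\in X.
\]
\end{corollary}

\begin{proof}
Proposition \ref{prop:special} gives such identities in $U_n(K)$, with $r,r_i\in A_n(K)$. These finitely many elements lie in $A_n(K_0)$ for some finitely generated subfield $K_0\subseteq K$. The series $\partial_z(g)$ and $\partial_z(s_i)$ have rational coefficients, so the identities hold in $U_n(K_0)$. Now embed $K_0$ in $\Omega$.
\end{proof}

\subsection{Solutions of the surface equation}
The next lemma is a variant of \cite[Lemma 4.1 and Prop.~4.1]{IMQ}. We include the proof, since our equation is slightly different.

\begin{lemma}\label{lem:solutions}
There is a set $\mathcal C$ of $2^{\aleph_0}$ pairs $(a,b)\in\widehat F_2\times\widehat F_2$ satisfying \eqref{eq:surface}, with the following property. For any two distinct pairs $(a,b),(\tilde a,\tilde b)\in\mathcal C$, the image of
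\[
\partial_y(\tilde ax\tilde a^{-1})-\partial_y(axa^{-1})
\]
in $U_2(\QQ)$ has lowest homogeneous component $\pm\xi_x^{2k}\xi_y$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Write $\gamma_m=\gamma_mF_2$ and $\rho(a,b)=axa^{-1}byb^{-1}(xy)^{-1}$. For $u,v\in\gamma_m$ we have
\[
\rho(au,bv)\equiv\rho(a,b)\,[u,x]\,[v,y]\pmod{\gamma_{m+2}}.
\]
Every element of $\gamma_{m+1}/\gamma_{m+2}$ has the form $[u,x][v,y]$ with $u,v\in\gamma_m$. So we can start from $a=b=1$ and proceed in steps $m=2,3,\dots$. At step $m$ we have $\rho(a,b)\in\gamma_{m+1}$, and we replace $(a,b)$ by $(au,bv)$, with $u,v\in\gamma_m$ chosen so that $\rho(au,bv)\in\gamma_{m+2}$. The limit is a solution in $\widehat F_2$.

At each odd step $m=2k+1$ there is a second choice. Put
\[
\eta_i=(\ad\xi_x)^i\xi_y,\qquad \omega_k=\sum_{i=0}^{k-1}(-1)^i[\eta_{2k-1-i},\eta_i].
\]
The Jacobi identity gives a telescoping sum
\[
[\xi_x,\omega_k]=\sum_{i=0}^{k-1}(-1)^i\big([\eta_{2k-i},\eta_i]+[\eta_{2k-1-i},\eta_{i+1}]\big)=[\eta_{2k},\xi_y].
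\]
Let $u_k,v_k\in\gamma_m$ represent $\omega_k$ and $\eta_{2k}$. Then $[u_k,x][v_k,y]\in\gamma_{m+2}$, so $(uu_k,vv_k)$ may be used in place of $(u,v)$. This gives a binary tree of choices. Let $\mathcal C$ be the set of limits along its branches.

Suppose that two branches separate at step $2k+1$, and that $\tilde a$ comes from the second choice. All later corrections lie in $\gamma_{2k+2}$. Hence the lowest component of $\tilde ax\tilde a^{-1}-axa^{-1}$ in $T(\QQ)$ is
\[
[\omega_k,\xi_x]=\xi_y\eta_{2k}-\eta_{2k}\xi_y .
\]
The monomials in it that end with $\xi_y$ add up to $(\xi_y\xi_x^{2k}-\eta_{2k})\xi_y$. By \eqref{eq:fox}, the difference of the two derivatives therefore begins with $\xi_y\xi_x^{2k}-\eta_{2k}$. In $U_2(\QQ)$ this becomes $\xi_x^{2k}\xi_y$. In particular, distinct branches give distinct pairs.
\end{proof}

\begin{lemma}\label{lem:irrational}
There is a pair $(a,b)\in\mathcal C$ such that the series $f=\partial_y(axa^{-1})$ satisfies
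\begin{equation}\label{eq:irrational}
rf\notin A_n\qquad\text{for all } n\ge2 \text{ and all } r\in A_n\smallsetminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X_0=X$ if $X$ is countable. Otherwise let $X_0\subseteq X$ be a countably infinite subset containing $x$ and $y$. Suppose that a pair violates \eqref{eq:irrational}, say $rf=r'$ in $U_n$ with $r,r'\in A_n$ and $r\neq0$. The elements $r,r'$ involve finitely many letters, and $f$ involves only $x$ and $y$. After a permutation of $X$ fixing $x$ and $y$, we may assume that $r,r'$ involve only letters of $X_0$.

There are countably many such triples $(n,r,r')$. Since $U_n$ is a domain, each triple determines the image of $f$ in $U_n$, and hence in $U_2$. By Lemma \ref{lem:solutions}, it determines the pair. So only countably many pairs in $\mathcal C$ violate \eqref{eq:irrational}.
\end{proof}

\subsection{Existence of transcendental quadruples}

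\begin{proposition}\label{prop:exist}
For every subset $S\subseteq\widehat F$ with $|S|<|\widehat F|$, there is an admissible quadruple with entries in $\widehat F$ that is transcendental over $S$ in the group $\widehat F_K$.
\end{proposition}

\begin{proof}
Take $(a,b)$ and $f$ from Lemma \ref{lem:irrational}, and put $q=(x,y,a,b)$. We shall find an automorphism $\sigma$ of $\widehat F$ such that $\sigma q$ has the required property. Each $\sigma$ that we use will induce automorphisms of the rings $U_n$ with $\sigma(A_n)=A_n$. Hence $\sigma(f)$ will also satisfy \eqref{eq:irrational}.

\smallskip\noindent\emph{Case 1: $|X|=|\widehat F|$.} Then $X$ is uncountable, and the elements of $S$ involve fewer than $|X|$ letters. Choose a permutation $\sigma$ of $X$ such that the letter $z=\sigma y$ is not among them. The derivative $\partial_z$ vanishes on $S\cup\{\sigma x\}$, while $\partial_z(\sigma y)=1$ and $\partial_z(\sigma x')=\sigma(f)$. If $\sigma q$ were not transcendental over $S$, Corollary \ref{cor:fox} would give $r\sigma(f)\in A_n$ for some $n\ge 2$ and some non-zero $r\in A_n$. This contradicts \eqref{eq:irrational}.

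\smallskip\noindent\emph{Case 2: $|X|<|\widehat F|$.} For each sequence $(z_1,z_2,\dots)$ of letters, put
\[
w=[x,z_1]\cdot[x,[x,z_2]]\cdot[x,[x,[x,z_3]]]\cdots\in\widehat F .
\]
In the commutative ring $U_2$ we have $\partial_z[g,h]=(1-h)\partial_zg+(g-1)\partial_zh$. Therefore, for $z\ne x$,
\begin{equation}\label{eq:w}
\partial_z(w)=\sum_{m:\ z_m=z}(x-1)^m\quad\text{in }U_2 .
\end{equation}
These series determine the sequence. So we obtain $|X|^{\aleph_0}=|\widehat F|$ distinct elements $w$.

Let $\sigma_w$ be the continuous endomorphism of $T(\Omega)$ that sends $\xi_y$ to $\log(yw)$ and fixes the other variables. It induces the identity on the associated graded algebra and takes Lie series to Lie series. Hence it induces automorphisms of $\widehat F$, $U_n$ and $A_n$. Its action on $U_n$ depends only on the image of $w$ in $A_n$. The quadruple $\sigma_wq=(x,yw,\sigma_wa,\sigma_wb)$ is admissible, because $w\in\Gamma_2$. Applying $\sigma_w$ to the expansion \eqref{eq:fox} of $x'$, we get
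\[
\partial_z(\sigma_wx')=\sigma_w(f)\,\partial_z(yw)\qquad(z\ne x).
\]

Suppose that no $\sigma_wq$ is transcendental over $S$. By Corollary \ref{cor:fox}, for each $w$ there are $n\ge2$, elements $s_1,\dots,s_k\in S$ and $r,r_0,\dots,r_k\in A_n$ with $r\ne0$ such that
\begin{equation}\label{eq:data}
\big(r\sigma_w(f)-r_0\big)\,\partial_z(yw)=\sum_{i=1}^k r_i\,\partial_z(s_i)\quad\text{in $U_n$, for all }z\ne x.
\end{equation}
Attach to $w$ these data, together with its image in $A_n$. The number of possibilities is at most $\max(|X|,|S|,\aleph_0)<|\widehat F|$. So two distinct elements $w,\tilde w$ have the same data. Then $\sigma_w(f)=\sigma_{\tilde w}(f)$ in $U_n$, and subtracting the two equations \eqref{eq:data} gives
\[
\big(r\sigma_w(f)-r_0\big)\cdot y\cdot\big(\partial_zw-\partial_z\tilde w\big)=0\qquad(z\ne x).
\]
By \eqref{eq:w}, the last factor is non-zero for some $z\ne x$. Since $U_n$ is a domain, $r\sigma_w(f)=r_0$. This contradicts \eqref{eq:irrational}.
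\end{proof}

\section{Proofs of Theorems A and C}

Both theorems are cases of the following statement.

\begin{theorem}\label{th:main}
Let $F$ be a non-cyclic free group and $K$ a field of characteristic zero. Suppose that the embedding $\widehat F\to\widehat F_K$ factors through a group $P$. Then $H_2(P)$ has a free abelian direct summand of rank $|\widehat F|$, which lies in the image of $H_2(\widehat F)$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the least ordinal of cardinality $|\widehat F|$. We choose admissible quadruples $q_\alpha$, $\alpha<\lambda$, with entries in $\widehat F$, by transfinite induction. At stage $\alpha$, the entries of the earlier quadruples form a set of cardinality less than $|\widehat F|$. Proposition \ref{prop:exist} provides a quadruple $q_\alpha$ that is transcendental over this set in $\widehat F_K$.

The classes $c(q_\alpha)$ are defined in $H_2(\widehat F)$. By Theorem \ref{th:criterion}, their images in $H_2(\widehat F_K)$ form a basis of a free direct summand. By \eqref{eq:pullback}, so do their images in $H_2(P)$.
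\end{proof}

Theorem A is the case $P=\widehat F$, $K=\QQ$.

For Theorem C, let $F$ have finite rank, so that $|\widehat F|=2^{\aleph_0}$. The assertion about $\widehat F_\QQ$ is the case $P=\widehat F_\QQ$, $K=\QQ$.

It remains to see that $\widehat F\to\widehat F_{\QQ_p}$ factors through $\widehat F_p$. Give $T(\QQ_p)$ the topology of coefficientwise $p$-adic convergence. The power series in the elements $z-1$ with coefficients in $\ZZ_p$ and constant term $1$ form a pro-$p$ group containing $F$. So the embedding of $F$ extends to a continuous homomorphism from $\widehat F_p$ to this group. Its image lies in the closed subgroup $\widehat F_{\QQ_p}$. By continuity, its composition with $\widehat F\to\widehat F_p$ is the given embedding. \qed

\section{Proof of Theorem B}

Let $G$ be a finitely generated group. Let $G_n$ be the preimage in $G$ of the torsion subgroup of $G/\gamma_nG$, and put
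\[
Q_n=G/G_n,\qquad \Gamma=\varprojlim Q_n,\qquad \Gamma_n=\mathsf{Ker}(\Gamma\to Q_n).
\]
This chain is as in \S\ref{sub:setting}, and we order $\Gamma$ accordingly. There is a natural homomorphism $\widehat G\to\Gamma$. As before, $O_n$ is the division ring of fractions of $\QQ Q_n$.

The derivations $G\to O_n$ form a right $O_n$-vector space. For a presentation with $m$ generators and at most $m-2$ relators, this is the solution space of at most $m-2$ homogeneous linear equations in $m$ unknowns. So Theorem B follows from the next result.

\begin{theorem}
Suppose that $G$ is finitely generated and that, for infinitely many $n$, the space of derivations $G\to O_n$ has dimension at least $2$. Then $H_2(\widehat G)$ has a free abelian direct summand of rank $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
If $G=G_2$, then all $Q_n$ are trivial and all derivations $G\to O_n=\QQ$ vanish. So we can choose $g\in G\smallsetminus G_2$. For infinitely many $n\geq2$ there is a non-zero derivation $d_n:G\to O_n$ with $d_n(g)=0$. Multiplying it on the right by a common denominator of its values on the generators, we may assume that $d_n(G)\subseteq\QQ Q_n$.

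Some generator $h$ satisfies $d_n(h)\ne0$ for all $n$ in an infinite set $N$. Replacing $h$ by $hg$ if necessary, we may assume that $h\notin G_2$. Passing to inverses if necessary, we may assume that the images of $g$ and $h$ in $\Gamma$ are $>1$.

Let $I_n$ be the augmentation ideal of $\QQ Q_n$, and let $V_n$ be the $I_n$-adic completion of $\QQ Q_n$. We have $\bigcap_jI_n^j=0$ by \cite{Jen}, and the associated graded ring is the enveloping algebra of a Lie $\QQ$-algebra by \cite{Qui}. Hence $V_n$ is a domain containing $\QQ Q_n$. The ring $V_2$ is a ring of commutative power series whose space of linear forms is $Q_2\otimes\QQ$.

If $t\in G_m$, then $t-1$ lies in the $m$-th power of the augmentation ideal of $\QQ G$. Thus $d_n(G_m)\subseteq I_n^{m-1}$, and $d_n$ extends to a continuous derivation $\Gamma\to V_n$.

The assignment $x\mapsto g$, $y\mapsto h$ defines a homomorphism $\psi:\widehat F_2\to\widehat G\to\Gamma$. It also defines continuous ring homomorphisms $\psi_n:T(\QQ)\to V_n$, where $X=\{x,y\}$. For $n\in N$ and $u\in\widehat F_2$ we have
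\[
d_n(\psi u)=\psi_n(\partial_yu)\,d_n(h),
\]
because both sides are continuous derivations that agree on $x$ and $y$.

Now let $(a,b)$ run over the set $\mathcal C$ of Lemma \ref{lem:solutions}, and put $x'=axa^{-1}$. The linear forms $\bar g,\bar h\in Q_2\otimes\QQ$ are non-zero, so $\bar g^{2k}\bar h\ne0$. Hence the elements $\psi_n(\partial_yx')$ have pairwise distinct images in $V_2$. Since $V_n$ is a domain, for each $n\in N$ the elements $d_n(\psi x')$ are pairwise distinct.

Let $S\subseteq\Gamma$ have cardinality less than $2^{\aleph_0}$. Suppose that the admissible quadruple $\psi(x,y,a,b)$ is not transcendental over $S$. By Proposition \ref{prop:special}, for some $n\in N$ there is an equation
\[
r\,d_n(\psi x')=\sum_ir_i\,d_n(s_i)
\]
with $r,r_i\in\QQ Q_n$, $r\ne0$ and $s_i\in S\cup\{\psi x,\psi y\}$. There are fewer than $2^{\aleph_0}$ such equations, and each is satisfied by at most one pair in $\mathcal C$. So some pair gives a quadruple that is transcendental over $S$.

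By transfinite induction we obtain $2^{\aleph_0}$ quadruples satisfying the hypothesis of Theorem \ref{th:criterion}. Their classes come from $H_2(\widehat F_2)$, and hence from $H_2(\widehat G)$. Now apply \eqref{eq:pullback}.
\end{proof}

\section{Lie algebras}

For a Lie algebra $\mathfrak g$ over $\ZZ$, we compute $H_2(\mathfrak g)$ from the Chevalley--Eilenberg complex
\[
\Lambda^3\mathfrak g\longrightarrow\Lambda^2\mathfrak g\overset{\beta}\longrightarrow\mathfrak g,\qquad \beta(u\wedge v)=[u,v].
\]
Let $\ff=\bigoplus_{i\ge1}\ff_i$ be free on $e_1,\dots,e_m$. Then $\widehat\ff=\prod_i\ff_i$ and $H_2(\ff)=0$. We use Specker's theorem \cite{Spe} in the following form: a homomorphism $\prod_{\mathbb N}\ZZ\to\ZZ$ that vanishes on $\bigoplus_{\mathbb N}\ZZ$ is zero. Thus an additive map $\widehat\ff\to\ZZ$ that vanishes on $\ff$ is zero.

\begin{proof}[Proof of the Lie analog of Conjecture 1]
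The map $(\ff_i)^m\to\ff_{i+1}$ given by $(u_j)\mapsto\sum_j[u_j,e_j]$ is a surjection of free abelian groups. Choose a section for each $i$. Together these sections give an additive map
\[
s:\prod_{i\ge2}\ff_i\longrightarrow\Lambda^2\widehat\ff,\qquad s(u)=\sum_{j=1}^ms_j(u)\wedge e_j,
\]
such that $\beta s=\mathrm{id}$, and $s_j(u)\in\ff$ whenever $u\in\ff$.

Let $\phi:H_2(\widehat\ff)\to\ZZ$ be a homomorphism. For $u,v\in\widehat\ff$ the element $u\wedge v-s([u,v])$ is a cycle; let $B(u,v)$ be the value of $\phi$ on its class. The map $B$ is biadditive. It vanishes on $\ff\times\ff$, because $H_2(\ff)=0$. Applying Specker's theorem in each variable in turn, we get $B=0$.

Finally, every cycle $\sum_iu_i\wedge v_i$ equals $\sum_i\big(u_i\wedge v_i-s([u_i,v_i])\big)$. Hence $\phi=0$.
\end{proof}

\section{Proof of Remark \ref{rem:parafree}}

Let $F=F_2$. Successive approximation, as in the proof of Lemma \ref{lem:solutions}, shows that every element of $\widehat F$ can be written as
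\[
x^iy^j[u,x][v,y]\qquad (i,j\in\ZZ,\ u,v\in\widehat F).
\]
Let $H^{(0)}\subseteq\widehat F$ be generated by $F$ and the entries of a countably infinite subfamily of the quadruples $q_\alpha$ from the proof of Theorem \ref{th:main}. Given $H^{(k)}$, choose one expression as above for each of its elements. Let $H^{(k+1)}$ be generated by $H^{(k)}$ and all the chosen $u,v$.

The union $H=\bigcup_kH^{(k)}$ is countable and residually nilpotent. Its abelianization is generated by $x$ and $y$, so the maps $F/\gamma_nF\to H/\gamma_nH$ are surjective. They are also injective, because the projections $\widehat F\to F/\gamma_nF$ provide left inverses. So $H$ is parafree and $H_1(H)=\ZZ^2$. By \eqref{eq:pullback}, the chosen classes $c(q_\alpha)$ form a basis of a free direct summand of $H_2(H)$. \qed

\end{document}
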